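\documentclass{amsart}

\usepackage{amsfonts,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\csch}{\operatorname{csch}}
\newcommand{\Diff}{\operatorname{Diff}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Betti Numbers and Finite Generation of Tautological Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55R40, 57R22, 57S15}

\begin{abstract} The tautological ring of a closed oriented manifold $M$ is the ring generated by its generalized Miller--Morita--Mumford classes. Suppose that $M$ has even dimension, and let $a$ and $b$ be the sums of its even and odd Betti numbers. It is shown that the tautological ring is finitely generated modulo nilpotents unless $(a,b)=(4,4)$, or $a\ge 6$ and $b\ge 4$. Each excluded pair is realized by a simply connected 8-manifold for which finite generation fails. It also fails for the connected sum of $S^2\times S^2$ with two copies of $S^1\times S^3$, so the least dimension in which it can fail is four.
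\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

We determine the total Betti numbers which force the tautological ring of a manifold to be finitely generated modulo nilpotents. Let $M$ be a closed oriented smooth $d$-manifold, and let $\pi :E\to B\Diff^+(M)$ be the universal $M$-bundle, with vertical tangent bundle $T_{\pi}$. Each $c\in H^*(BSO(d);\Q )$ gives a class $\kappa_c=\pi_!\,c(T_{\pi})$. The {\it tautological ring} $R^*(M)$ is the subring of $H^*(B\Diff^+(M);\Q )$ generated by these classes, and we write $\bar{R}(M)$ for its quotient by the nilradical.

For a surface of genus $g\ge 2$, this is the tautological cohomology ring of the moduli space of curves, which is finite-dimensional; see Looijenga \cite{Looijenga.95}. Grigoriev \cite{Grigoriev.17} proved finite generation for $\#^g(S^n\times S^n)$, where $n$ is odd and $g\ge 2$, and Galatius, Grigoriev and Randal-Williams \cite{GGRW.17} computed $\bar{R}$ for these manifolds. Randal-Williams \cite{RW.18} then showed that $R^*(M)$ is finitely generated for every $2n$-manifold satisfying one of two hypotheses:
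\begin{itemize}
\item [(H1)] $H^*(M;\Q )$ lies in even degrees.
\item [(H2)] $H^*(M;\Q )$ lies in odd degrees and degrees $0$ and $2n$, and $\chi (M)\ne 0$.
\end{itemize}
In the same paper, he used torus actions to produce manifolds, of dimensions $4k+2\ge 6$, for which even $\bar{R}(M)$ is not finitely generated. This leaves two questions: how far can (H1) and (H2) be relaxed, and can finite generation fail in dimension four? We answer the first question for $\bar{R}$, and the second for both rings.

The source of failure can be seen in a circle action. If the fixed components are $F_i$, with tangent representations $z_i$, then $\kappa_{ec}=\sum_i\chi (F_i)c(z_i)$, where $e$ is the Euler class. When some of the numbers $\chi (F_i)$ add up to zero, the corresponding $z_i$ can go to infinity together while these sums stay bounded. We show that a description of this kind is available without any group action, the fixed components being replaced by Frobenius superalgebras. The problem is then to decide which groups of components can escape.

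\subsection{Description of Main Results}
Manifolds are smooth, closed, connected and oriented unless otherwise stated. The {\it type} of a manifold $M$ of dimension $2n\ge 2$ is the pair $(a,b)$ given by:
\[
a=\sum_i\dim H^{2i}(M;\Q ) \quad {\rm and}\quad b=\sum_i\dim H^{2i+1}(M;\Q )
\]
We have $a\ge 2$, and $b$ is even by Poincar\'e duality. Only such pairs are considered. Hypothesis (H1) says that $b=0$, and (H2) says that $a=2$ and $b\ne 2$. We call $(a,b)$ {\it exceptional} if:
\[
(a,b)=(4,4)\,\, ,\quad {\rm or}\quad a\ge 6 \,\,\, {\rm and}\,\,\, b\ge 4
\]
Let $S=\Q [y,xy,x^2y,...]\subset\Q [x,y]$, a domain which is not finitely generated.
\medskip

\begin{itemize}
\item [] {\bf Generators} (Theorem~\ref{generators}): {\it If the type of $M$ is not exceptional, then $\bar{R}(M)$ is finitely generated.}
\medskip
\item [] {\bf Examples} (Theorem~\ref{examples}): {\it Every exceptional pair is the type of a simply connected 8-manifold $M$ such that $\bar{R}(M)$ maps onto $S$.}
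\medskip
\item [] {\bf Dimension Four} (Theorem~\ref{examples}): {\it The ring $\bar{R}(M)$ maps onto $S$ for:}
\[
M=(S^2\times S^2)\,\#\, (S^1\times S^3)\,\#\, (S^1\times S^3)
\]
\end{itemize}
\medskip

Thus, $\bar{R}(M)$ is finitely generated for all $M$ of type $(a,b)$ if and only if $(a,b)$ is not exceptional. The condition is not monotone: it fails for $(4,4)$, but holds for $(5,4)$ and $(4,6)$. We also obtain the following.
\begin{itemize}
\medskip
\item [] (Corollary~\ref{dimensions}) {\it $R^*(M)$ is finitely generated for every $d$-manifold $M$ if and only if $d\le 3$.}
\end{itemize}

\subsection{Additional Background}
Two ideas used below come from \cite{RW.18}. One is to treat the fiberwise cochains of a bundle as a dualizable object, so that the classes $\kappa_{ec}$ are traces. The other is to combine infinitely many torus actions on one manifold, as is done there for $S^2\times S^2$. The construction of residue fields in {\it \S\ref{existence}} is a special case of results of Burklund, Schlank and Yuan \cite{BSY.22}, which were preceded by work of Mathew \cite{Mathew.17}; we include the short proof. The ring $S$ is a standard witness to non-finite generation, and surjections onto it are used in the same way by Freudenburg and Kuroda \cite{FK.17} for rings of $\mathbb{G}_a$-invariants. For computations of tautological rings of simply connected 4-manifolds, see \cite{Baraglia.23, RW.18}.

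\subsection{Outline}

\begin{itemize}
\item [1.] Introduction
\item [2.] Tautological Classes
\item [3.] Manifolds of Exceptional Type
\item [4.] Frobenius Models
\item [5.] Poles of the $L$-Series
\item [6.] Generators of $\bar{R}(M)$
\item [7.] Further Comments and Questions
\end{itemize}


\section{Tautological Classes}

\subsection{Basic Properties}
For $n\ge 1$, we have $H^*(BSO(2n);\Q )=\Q [p_1,...,p_{n-1},e]$ and $p_n=e^2$. Every element is uniquely of the form $c'+ec$ with $c,c'\in\Q [p_1,...,p_n]$. We regard $c$ and $c'$ as symmetric polynomials in $n$ variables, $p_i$ being the elementary one of degree $i$.

The class $\kappa_c$ has degree $\deg c-2n$. It is zero if $\deg c<2n$, and it is a characteristic number of $M$ if $\deg c=2n$. Let $L_k\in\Q [p_1,...,p_n]$ be the Hirzebruch class of degree $4k$. We need the following consequence of the family signature theorem.

\begin{theorem}[Thm.~2.1 of \cite{GGRW.17}]\label{signature}
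If $M$ has dimension $2n$ and $4k>2n$, then $\kappa_{L_k}$ is nilpotent in $R^*(M)$.
\end{theorem}

\subsection{Circle Actions}
An action of a torus $\T$ on $M$ gives an $M$-bundle over $B\T$, and hence a homomorphism $R^*(M)\to H^*(B\T ;\Q )$. We again write $\kappa_c$ for the image of $\kappa_c$. For the circle, $H^*(BS^1;\Q )=\Q [u]$, and the localization formula \cite{AB.84} reads:
\begin{equation}\label{localize}
\kappa_c=\sum_F\int_F\frac{c(TM|_F)}{e(\nu_F)}
\end{equation}
Here, $F$ runs over the fixed components, $\nu_F$ is the normal bundle, and the classes are equivariant. If $m_1,...,m_n$ are the weights of $TM$ at a point of $F$ (zeros included), put $c(F)=c(m_1^2u^2,...,m_n^2u^2)$. Since $e(TM|_F)=e(TF)e(\nu_F)$, we get:
\begin{equation}\label{euler}
\kappa_{ec}=\sum_F\chi (F)\, c(F) \quad (c\in\Q [p_1,...,p_n])
\end{equation}

\begin{lemma}\label{interpolate} Let $c\mapsto f_c$ be a linear map $H^*(BSO(2n);\Q )\to\Q [u,v_1,...,v_l]$, and let $\Gamma\subset\Z^l$ be Zariski dense in $\Q^l$. Suppose that, for each $\gamma\in\Gamma$, there is a circle action on $M$ with $\kappa_c=f_c(u,\gamma_1u,...,\gamma_lu)$ for all $c$. Then $\kappa_c\mapsto f_c$ defines a homomorphism $\bar{R}(M)\to\Q [u,v_1,...,v_l]$.
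\end{lemma}

\begin{proof} Take a polynomial relation among the $\kappa_c$ in $R^*(M)$, and substitute $f_c$ for $\kappa_c$. The result vanishes at all points $(u,\gamma u)$, which form a dense set, so it is zero. The homomorphism so obtained kills the nilradical, since its target is a domain.
\end{proof}

\subsection{Orbit Sums}
Let $X$ and $Y$ be manifolds of dimension $2n\ge 4$, each with an effective circle action having a fixed point. Each has a free orbit, with an invariant neighborhood $S^1\times D^{2n-1}$. Remove the interiors of these neighborhoods and glue the boundaries by an equivariant orientation-reversing map which is orthogonal on $S^{2n-2}$. We call the resulting $S^1$-manifold an {\it orbit sum} of $X$ and $Y$.

\begin{lemma}\label{orbit-sum} Let $M$ be an orbit sum of $X$ and $Y$.
\begin{itemize}
\item [{\bf (a)}] $\kappa_c(M)=\kappa_c(X)+\kappa_c(Y)$ in $\Q [u]$ for every $c$.
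\smallskip
\item [{\bf (b)}] $M\cong X\# Y\#\Sigma$, where $\Sigma$ is one of the two linear $S^{2n-2}$-bundles over $S^2$.
\smallskip
\item [{\bf (c)}] The type of $M$ is the sum of the types of $X$ and $Y$.
\end{itemize}
\end{lemma}

\begin{proof} Part (a) follows from (\ref{localize}), since nothing is changed near the fixed sets.

An orbit in $X$ can be shrunk to a fixed point, so it is null-homotopic. As $2n\ge 4$, a free orbit is therefore isotopic to a standard circle in a disc. By uniqueness of tubular neighborhoods, its exterior is $X\# (D^2\times S^{2n-2})$, where the two parametrizations of the boundary differ by a loop in $O(2n-1)$. The same holds for $Y$. The two copies of $D^2\times S^{2n-2}$ glue to a linear sphere bundle over $S^2$, which proves (b). Since $\Sigma$ has type $(4,0)$, part (c) follows.
\end{proof}


\section{Manifolds of Exceptional Type}

Note that $S=\Q +y\Q [x,y]$. If $S_+=y\Q [x,y]$, then the monomials $x^ky$ form a basis of $S_+/S_+^2$. So no ring which maps onto $S$ is finitely generated over $\Q$. This section is devoted to the following result.

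\begin{theorem}\label{examples} In each of the following cases, $\bar{R}(M)$ maps onto $S$.
\begin{itemize}
\item [{\bf (a)}] $M=(S^2\times S^{2n-2})\,\#\, 2(S^k\times S^{2n-k})$, where $k$ is odd and $1\le k\le 2n-3$.
\smallskip
\item [{\bf (b)}] $M$ is a suitable simply connected $2n$-manifold of any given exceptional type $(a,b)$, provided that $n=4$, or that $n\ge 3$ and $a$ is even.
\smallskip
\item [{\bf (c)}] $M$ is a suitable 4-manifold of any given exceptional type $(a,4)$.
\end{itemize}
\end{theorem}

\subsection{The Manifold $X$}
Let $X$ denote the manifold in part (a), which has type $(4,4)$. Given $c\in\Q [p_1,...,p_n]$, define:
\[
g_c(x,y)=2c(x,y,0,...,0)-2c(x,0,0,...,0)
\]

\begin{lemma}\label{X-actions} For each even $m\ne 0$, there is an effective circle action on $X$, with fixed points, such that:
\[
\kappa_{c'+ec}=g_c(u^2,m^2u^2) \quad (c,c'\in\Q [p_1,...,p_n])
\]
\end{lemma}

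\begin{proof} Let the circle rotate $S^2$ with weight one. Let $\mathcal{L}$ be the equivariant complex line bundle with weight $0$ at the south pole and weight $m$ at the north pole. Its degree is $\pm m$, so the real vector bundle $\mathcal{L}\oplus\R^{2n-3}$ is trivial. Its sphere bundle is thus a copy of $S^2\times S^{2n-2}$ with a circle action. The fixed set consists of the fiber $S^{2n-2}$ over the south pole, with normal weight $1$, and a sphere $S^{2n-4}$ over the north pole, with normal weights $1$ and $m$ (up to sign).

Let the circle act on $S^k\times S^{2n-k}$ by rotating one coordinate plane of the second factor. The fixed set is $S^k\times S^{2n-k-2}$, with normal weight 1. Attach two copies of this manifold by equivariant connected sum at points of the southern fiber. This gives an action on $X$. The southern fixed component now has Euler characteristic $-2$, while $\chi (S^{2n-4})=2$. So (\ref{euler}) gives $\kappa_{ec}=g_c(u^2,m^2u^2)$.

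Finally, $X$ is the boundary of a compact oriented $S^1$-manifold, namely, the boundary connected sum of the disc bundle of $\mathcal{L}\oplus\R^{2n-3}$ with two copies of $S^k\times D^{2n-k+1}$. The equivariant Pontryagin classes extend over this manifold, and therefore $\kappa_{c'}=0$.
\end{proof}

\begin{lemma}\label{g-span} The polynomials $g_c$ generate $S$.
\end{lemma}

\begin{proof} Each $g_c$ is divisible by $y$, so it lies in $S$. For $c=p_1^j$, $j\ge 1$, we have:
\[
\textstyle\frac{1}{2}g_c=(x+y)^j-x^j=jx^{j-1}y+\sum_{i=2}^j\binom{j}{i}y^{i-1}\cdot x^{j-i}y
\]
By induction on $j$, the algebra generated by the $g_c$ contains every $x^{j-1}y$.
\end{proof}

\subsection{Proof of Theorem~\ref{examples}}
Part (a) follows from {\it Lem.~\ref{interpolate}}, {\it Lem.~\ref{X-actions}} and {\it Lem.~\ref{g-span}}, with $x=u^2$ and $y=v_1^2$. Taking $k=3$ or $k=1$, it also gives the type $(4,4)$ in parts (b) and (c). So assume that $a\ge 6$ and $b\ge 4$. There are two steps.

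{\it Step 1.} Suppose that $Y$ is a $2n$-manifold of type $(a-4,b-4)$, with an effective action of a 2-torus $\T$ having a fixed point. Let $h_c\in\Q [v_2,v_3]=H^*(B\T ;\Q )$ be its tautological classes. Let $\Gamma$ be the set of integer triples $(m,w_1,w_2)$ such that $m\ne 0$ is even and $\gcd (w_1,w_2)=1$. This set is Zariski dense in $\Q^3$.

Given such a triple, form an orbit sum of $X$, with the action of {\it Lem.~\ref{X-actions}}, and $Y$, with the action of the circle $(w_1,w_2)$ in $\T$. By {\it Lem.~\ref{orbit-sum}}, it has type $(a,b)$, and:
\[
\kappa_{c'+ec}=g_c(u^2,m^2u^2)+h_{c'+ec}(w_1u,w_2u)
\]
Only finitely many oriented diffeomorphism types $X\# Y\#\Sigma$ occur, so one of them, say $M$, occurs for a dense subset of $\Gamma$. By {\it Lem.~\ref{interpolate}}, there is a homomorphism:
\[
\bar{R}(M)\to\Q [u,v_1,v_2,v_3]\,\, ,\quad \kappa_{c'+ec}\mapsto g_c(u^2,v_1^2)+h_{c'+ec}(v_2,v_3)
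\]
Setting $v_2=v_3=0$ turns the second term into a constant. So $\bar{R}(M)$ maps onto $S$. If $k=3$ and $Y$ is simply connected, then so is $M$.

{\it Step 2.} It remains to construct $Y$. For part (c), take $Y=S^4$ if $a=6$, and a smooth projective toric surface of Euler characteristic $a-4$ if $a\ge 7$.

Suppose that $n\ge 3$ and $a$ is even. Let $V_1,V_2$ be the standard characters of $\T =S^1\times S^1$, put $V=V_1\oplus V_2\oplus\R^{2n-4}$, and write $\mathbb{S}(\cdot )$ for the unit sphere. The $\T$-manifolds
\[
\mathbb{S}(V\oplus\R )\,\, ,\quad \mathbb{S}(V_1\oplus\R )\times \mathbb{S}(V_2\oplus\R^{2n-3})\,\, ,\quad \mathbb{S}(V_1\oplus\R^2)\times \mathbb{S}(V_2\oplus\R^{2n-4})
\]
are $S^{2n}$, $S^2\times S^{2n-2}$ and $S^3\times S^{2n-3}$. Each has a fixed point with tangent representation $V$, and the first has infinitely many. Since $V$ has a trivial summand, it has an orientation-reversing automorphism, so equivariant connected sums can be formed at these points. Let $Y$ be the sum of the first manifold with $(a-6)/2$ copies of the second and $(b-4)/2$ copies of the third.

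Suppose that $n=4$ and $a$ is arbitrary. Let $\T =(S^1\times S^1)/\{\pm 1\}$ act on $\mathbb{HP}^2$ by the matrices ${\rm diag}(z,z,z')$. The tangent representation at $[1:0:0]$ is the faithful representation $V=\R^2\oplus V_1\oplus V_2\oplus V_3$, with characters $z^2$, $z'z^{-1}$ and $z'z$. It also occurs at the fixed points of:
\[
S^8=\mathbb{S}(V\oplus\R ) \quad {\rm and}\quad S^3\times S^5=\mathbb{S}(\R^2\oplus V_1)\times \mathbb{S}(\R^2\oplus V_2\oplus V_3)
\]
Let $Y$ be the equivariant connected sum of $S^8$ with $a-6$ copies of $\mathbb{HP}^2$ and $(b-4)/2$ copies of $S^3\times S^5$.

In both cases, $Y$ is simply connected and has type $(a-4,b-4)$. $\Box$


\section{Frobenius Models}\label{models}

In {\it \S\S\ref{models}--\ref{finite}}, $M$ is a manifold of dimension $2n\ge 2$ and type $(a,b)$. We use complex coefficients, and set:
\[
R=R^*(M)\otimes\C\,\, ,\quad P=\C [p_1,...,p_{n-1},e]\,\, ,\quad P'=\C [p_1,...,p_n]
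\]
Let $Z\cong\C^n$ be the affine space with coordinate ring $P$, and let $\mathfrak{m}_z\subset P$ be the ideal of $z\in Z$.

\subsection{Definitions}
A {\it Frobenius superalgebra} over a field $K\supset\C$ is a finite-dimensional supercommutative unital $K$-algebra $H=H_0\oplus H_1$, together with a linear form $\int :H\to K$ vanishing on $H_1$, such that the pairing $\int hh'$ is non-degenerate. We allow $H=0$. Put $\dim H=(\dim H_0,\dim H_1)$ and $\chi (H)=\dim H_0-\dim H_1$. For $h\in H_0$, let $\str (h)$ be the trace of multiplication by $h$ on $H_0$, minus its trace on $H_1$.

\begin{lemma}\label{small} Let $H$ be a Frobenius superalgebra over $\C$.
\begin{itemize}
\item [{\bf (a)}] $\dim H_1$ is even.
\smallskip
\item [{\bf (b)}] If $\dim H_0\le 1$, then $H_1=0$.
\smallskip
\item [{\bf (c)}] If $\dim H=(2,2)$, then $H_0\cong\C [\epsilon ]/(\epsilon^2)$.
\end{itemize}
\end{lemma}

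\begin{proof} The pairing on $H_1$ is symplectic, which gives (a). If $H_1\ne 0$, choose $h,h'\in H_1$ with $\int hh'\ne 0$. Then $hh'$ is a non-zero element of $H_0$ with square zero. This gives (b) and (c).
\end{proof}

\begin{definition} {\rm A {\it model} of $M$ over $K$ is a triple $(H,\rho ,\phi )$, where $H$ is a Frobenius superalgebra over $K$, and $\rho :P\to H_0$ and $\phi :R\to K$ are $\C$-algebra homomorphisms, such that:
\begin{itemize}
\item [(M1)] $\dim H=(a-j,b-j)$ for some $j\ge 0$
\smallskip
\item [(M2)] $\int\rho (c)=\phi (\kappa_c)$ for all $c\in P$
\smallskip
\item [(M3)] $\int\rho (ec)=\str\rho (c)$ for all $c\in P$
\end{itemize}
A model over $\C$ is a {\it complex model}.}
\end{definition}

Let $(H,\rho ,\phi )$ be a complex model, and put $\lambda (c)=\int\rho (c)$. We record some properties and terminology.
\begin{itemize}
\item [(i)] The primitive idempotents of $\rho (P)$ give a finite decomposition $H=\prod_{z\in Z}H_z$ into Frobenius superalgebras, where $\rho (\mathfrak{m}_z)$ acts nilpotently on $H_z$. Accordingly, $\lambda =\sum_z\lambda_z$. Since $\dim H_0\le a$, we have $\rho (\mathfrak{m}_z^a)H_z=0$ and $\lambda_z(\mathfrak{m}_z^a)=0$.
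\smallskip
\item [(ii)] Applying (M3) to the product of $c$ with a lift of an idempotent, we get:
\begin{equation}\label{trace}
\lambda_z(ec)=\chi (H_z)\, c(z) \quad (c\in P)
\end{equation}
\item [(iii)] The {\it support} of the model is the set of $z$ with $\lambda_z\ne 0$. If $\lambda_z=0$, then $\chi (H_z)=0$ by (\ref{trace}), and deleting $H_z$ gives a model with the same $\phi$ and the same support. The model is {\it minimal} if $H_z=0$ for all $z$ outside the support.
\smallskip
\item [(iv)] Given $\tau\in\C^*$, multiply $\rho$ and $\phi$ by $\tau^i$ in degree $2i$, and multiply $\int$ by $\tau^{-n}$. This {\it rescaling} is again a model. It multiplies the norm of each point of the support by $|\tau |$, where we define $\| z\| =\max_{1\le i\le n}|p_i(z)|^{1/2i}$.
\end{itemize}

\subsection{Existence of Models}\label{existence}

\begin{theorem}\label{detect} If $r\in R$ is not nilpotent, then $\phi (r)\ne 0$ for some complex model $(H,\rho ,\phi )$.
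\end{theorem}

\begin{proof} Let $B=B\Diff^+(M)$, and let $\mathcal{D}$ be the symmetric monoidal stable $\infty$-category of local systems of complexes of $\C$-vector spaces on $B$. Write $\mathbf{1}$ for its unit and $\Gamma$ for derived global sections. Let $\mathcal{E}=\pi_*\C$ be the commutative algebra in $\mathcal{D}$ whose fibers are the cochains of the fibers of $\pi :E\to B$. Its cohomology local systems $\mathcal{H}^i$ have fibers $H^i(M;\C )$, and $\Gamma\mathcal{E}$ computes $H^*(E;\C )$.

The orientation gives a map $\mathcal{E}\to\mathcal{H}^{2n}[-2n]=\mathbf{1}[-2n]$ which induces $\pi_!$. By Poincar\'e duality on the fibers, the pairing $\mathcal{E}\otimes\mathcal{E}\to\mathcal{E}\to\mathbf{1}[-2n]$ is perfect. Its copairing is the class of the diagonal in $E\times_BE$, whose restriction to the diagonal is $e(T_{\pi})$. Consequently, for a class $h$ of even degree on $E$, the trace of multiplication by $h$ on $\mathcal{E}$ is:
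\begin{equation}\label{transfer}
{\rm Tr}(h)=\pi_!(e(T_{\pi})\, h)
\end{equation}
This is the usual formula for the Becker--Gottlieb transfer; see \cite{BG.76, RW.18}. We now pass from $\mathcal{E}$ to a model in four steps.

{\it Step 1.} This step removes the monodromy. Let $G=\prod_iGL(H^i(M;\C ))$, and let $\mathcal{O}$ be the local system of commutative algebras with fiber $\C [G]$, on which $\pi_1B$ acts by translation through $G$. Put $A=\Gamma\mathcal{O}$. Since $G$ is reductive, $\mathbf{1}$ is a direct summand of $\mathcal{O}$. So $R\to H^*(A)$ is injective.

Each $\mathcal{H}^i\otimes\mathcal{O}$ is a free $\mathcal{O}$-module of rank $b_i=\dim H^i(M;\C )$. The Postnikov filtration of $\mathcal{E}$ therefore gives a finite filtration of $\mathcal{E}\otimes\mathcal{O}$ with quotients $\mathcal{O}^{b_i}[-i]$. In particular, $\mathcal{E}\otimes\mathcal{O}$ lies in the thick subcategory $\mathcal{C}$ of $\mathcal{O}$-modules generated by $\mathcal{O}$. The functor $\Gamma$ from $\mathcal{C}$ to $A$-modules is symmetric monoidal. Indeed, the natural map $\Gamma U\otimes_A\Gamma V\to\Gamma (U\otimes_{\mathcal{O}}V)$ is an equivalence for $U=\mathcal{O}$, and hence for all $U\in\mathcal{C}$.

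{\it Step 2.} This step constructs a residue field of $A$. Adjoin an invertible variable $\beta$ of degree 2. Write $r=\sum_ir_i$ with $\deg r_i=2i$, and invert the class $\sum_ir_i\beta^{-i}$. Since $r$ is not nilpotent, the resulting commutative algebra is non-zero.

Let $A_1$ be any non-zero commutative algebra over this one. Classes in $A_1$ can be killed as follows.
\begin{itemize}
\item [(i)] If $x\in H^0(A_1)$ is not a unit, then $A_1\otimes_{\C [x]}\C$ is the cone of multiplication by $x$, so it is non-zero.
\smallskip
\item [(ii)] A class in $H^1(A_1)$ defines a map to $A_1$ from the free commutative algebra $\Lambda =\C\oplus\C [-1]$. Then $A_1\otimes_{\Lambda}\C$ is non-zero, because $A_1=A_1\otimes_{\Lambda}\Lambda$ is an extension of two shifts of it.
\end{itemize}
Well-order the classes of degrees 0 and 1, and kill each in turn, unless it has already become a unit. Repeat this process countably many times. A filtered colimit of non-zero algebras is non-zero, so we obtain a commutative $A$-algebra $A'$ with $H^*(A')=K[\beta^{\pm 1}]$ for a field $K$. Setting $\beta =1$ gives $\phi :R\to K$ with $\phi (r)\ne 0$.

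{\it Step 3.} Since $H^*(A')$ is a graded field, the K\"unneth formula holds for $A'$-modules. So the functor
\[
U\mapsto H^*(\Gamma U\otimes_AA')/(\beta -1)
\]
from $\mathcal{C}$ to super vector spaces over $K$ is symmetric monoidal, and thus preserves algebras, perfect pairings and traces. Let $H$ be its value on $\mathcal{E}\otimes\mathcal{O}$. Then $H$ is a Frobenius superalgebra, and the characteristic classes of $T_{\pi}$ define $\rho :P\to H_0$. Condition (M2) holds by construction, and (M3) follows from (\ref{transfer}). The long exact sequences of the filtration in Step 1 show that $\dim H_0\le a$ and $\chi (H)=a-b$, which is (M1).

{\it Step 4.} Choose bases of $H_0$ and $H_1$. Let $K_0\subset K$ be the $\C$-algebra generated by the structure constants of $H$ and $\int$, the coordinates of $1,\rho (p_1),...,\rho (p_{n-1}),\rho (e)$, and the inverses of $\phi (r)$ and of the determinant of the pairing. Then $K_0$ is finitely generated, and it contains $\phi (R)$ by (M2). Reduction modulo a maximal ideal of $K_0$ gives the required complex model.
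\end{proof}


\section{Poles of the $L$-Series}

Given $p=(p_1,...,p_n)\in\C^n$, choose $\omega_1,...,\omega_n\in\C$ so that the $p_i$ are the elementary symmetric functions of the $\omega_j^2$. Define:
\[
L(p,t)=\sum_{k\ge 0}L_k(p)\, t^{2k}=\prod_{j=1}^n\frac{\omega_jt}{\tanh\omega_jt} \quad {\rm and}\quad W(p,t)=\prod_{j=1}^n\frac{\sinh\omega_jt}{\omega_jt}
\]
Both $W$ and $WL=\prod_j\cosh\omega_jt$ are entire functions of $(p,t)$, and $W(0,t)=1$. For $\xi\in\C^n$, let $\partial_{\xi}$ denote the derivative with respect to $p$ in the direction $\xi$.

The following result is used to exclude superalgebras of dimension $(2,2)$. Its proof begins like the classical proof that the signature is rigid under circle actions; cf.~\cite{AH.70}.

\begin{theorem}\label{poles} Let $p,\xi\in\C^n$ and $\alpha\in\C$, where $p\ne 0$. If the meromorphic function
\[
F(t)=\alpha L(p,t)+\partial_{\xi}L(p,t)
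\]
is entire, then $\alpha =0$ and $\xi =0$.
\end{theorem}

\subsection{Products of Hyperbolic Tangents}
Write $\csch^{(i)}$ for the $i$-th derivative of $1/\sinh$.

\begin{lemma}\label{tanh} Let $l\ge 1$, let $\omega_1,...,\omega_l\in\C^*$ have distinct squares, and let $\Theta (t)=\prod_{j=1}^l(\tanh\omega_jt)^{m_j}$ for integers $m_j\ge 1$. Then there is no identity of the form:
\begin{equation}\label{identity}
\Theta (t)=g+\sum_{j=1}^lc_j\csch^{(r-1)}(2\omega_jt) \quad (r\ge 1\, ,\,\, g,c_j\in\C )
\end{equation}
\end{lemma}

\begin{proof} Suppose that (\ref{identity}) holds. Both sides are rational functions of the exponentials $e^{2\omega_jt}$. Distinct exponentials are linearly independent, so the field which these generate is the fraction field of the group algebra of $\sum_j\Z\omega_j$. Choose an injective homomorphism $\iota$ from this group to $\R$. Then (\ref{identity}) remains true when each $\omega_j$ is replaced by $\iota (\omega_j)$. After changing signs and reordering, we may thus assume that:
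\[
0<\omega_1<\cdots <\omega_l
\]
Put $t_0=\pi i/(2\omega_l)$.

If $r=1$, then $\Theta -g$ is odd, so $g=\Theta (0)=0$. But letting $t\to +\infty$ gives $g=1$, a contradiction.

If $l=1$, then $\Theta -g$ changes sign under $t\mapsto t+t_0$. This is impossible, since $\Theta$ is regular at $0$ and has a pole at $t_0$.

Assume that $r\ge 2$ and $l\ge 2$. The principal part of the right side of (\ref{identity}) at $t_0$ is a constant multiple of $(t-t_0)^{-r}$. The function $\Theta_1=\prod_{j<l}(\tanh\omega_jt)^{m_j}$ is regular and non-zero at $t_0$, and:
\[
\Theta (t_0+s)=(\omega_ls)^{-m_l}\left( 1+O(s^2)\right)\Theta_1(t_0+s)
\]
Hence $m_l=r$, and comparing the coefficients of $s^{1-r}$ gives $\Theta_1'(t_0)=0$. However:
\[
\frac{\Theta_1'(t_0)}{\Theta_1(t_0)}=\sum_{j<l}\frac{2m_j\omega_j}{\sinh 2\omega_jt_0}=-i\sum_{j<l}\frac{2m_j\omega_j}{\sin (\pi\omega_j/\omega_l)}
\]
Every term of the last sum is positive, so this is again a contradiction.
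\end{proof}

\subsection{Proof of Theorem~\ref{poles}}
Let $f(T)=T^n-p_1T^{n-1}+\cdots +(-1)^np_n$, and let $\omega_1^2,...,\omega_l^2$ be its distinct non-zero roots, with multiplicities $m_j$. Since $p\ne 0$, we have $l\ge 1$. With $\Theta$ as above and $m=\sum_jm_j$, we have $L=Ct^m/\Theta$ for some $C\in\C^*$.

Let $s_k$ be the $k$-th power sum of the roots of $f$. Then:
\[
\log L=\sum_{k\ge 1}\gamma_ks_kt^{2k}\,\, ,\quad {\rm where}\quad \sum_{k\ge 1}2k\gamma_kt^{2k}=t\frac{d}{dt}\log\frac{t}{\tanh t}=1-2t\csch 2t
\]
Each $\gamma_k$ is a non-zero multiple of the Bernoulli number $B_{2k}$, so $\gamma_k\ne 0$. If $F=0$, it follows that $\alpha =0$ and $\partial_{\xi}s_k=0$ for all $k$, whence $\xi =0$. So it suffices to show that $F=0$.

We have $\partial_{\xi}f/f=-\sum_{k\ge 1}(\partial_{\xi}s_k)\, k^{-1}T^{-k}$. Expanding the left side in partial fractions, we find polynomials $Q_j$ such that:
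\[
\partial_{\xi}s_k=\sum_{j=1}^l2k\, Q_j(2k)\,\omega_j^{2k} \quad (k>n)
\]
Up to a polynomial in $t$, the function $\partial_{\xi}\log L$ is therefore obtained by applying $Q_j(t\frac{d}{dt})$ to $1-2\omega_jt\csch 2\omega_jt$ and summing over $j$. Since $F/L=\alpha +\partial_{\xi}\log L$, we get
\begin{equation}\label{expand}
C^{-1}t^{-m}F(t)\,\Theta (t)=G(t)+\sum_{r\ge 1}t^r\sum_{j=1}^lc_{j,r}\csch^{(r-1)}(2\omega_jt)
\end{equation}
where $G$ is a polynomial, the $c_{j,r}$ are constants, and the sum is finite.

The set $\bigcup_j\frac{\pi i}{2\omega_j}\Z$ has $O(N)$ points in the disc of radius $N$. So for some $\delta >0$, there are arbitrarily large circles about $0$ at distance at least $\delta$ from this set. The functions $\coth\omega_jt$ and $\csch^{(r-1)}(2\omega_jt)$ are bounded on the union of these circles. By (\ref{expand}), $F$ has polynomial growth there. Since $F$ is entire, it is a polynomial.

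Suppose that $F\ne 0$, and choose $r\in\Z$ so that $t^r$ has non-zero coefficient in $t^{-m}F$. The functions $t^ke^{\mu t}$ are linearly independent, so $t$ is transcendental over the field generated by the $e^{2\omega_jt}$. We may therefore compare the coefficients of $t^r$ in (\ref{expand}). As $\Theta$ is not constant, we find that $r\ge 1$ and that $\Theta$ satisfies an identity (\ref{identity}). This contradicts {\it Lem.~\ref{tanh}}. $\Box$


\section{Generators of $\bar{R}(M)$}\label{finite}

We can now prove the converse to {\it Thm.~\ref{examples}}.

\begin{theorem}\label{generators} If the type $(a,b)$ of $M$ is not exceptional, then $\bar{R}(M)$ is a finitely generated $\Q$-algebra.
\end{theorem}

Let $r_1,r_2,...$ be a list of the classes $\kappa_c$, where $c\in P$ is a monomial of degree greater than $2n$. These generate $R$.

\subsection{Sequences of Models}

\begin{lemma}\label{escape} Suppose that $(H_{\nu},\rho_{\nu},\phi_{\nu})$, $\nu\ge 1$, are complex models such that:
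\begin{itemize}
\item [{\rm (i)}] $\phi_{\nu}(r_i)\to 0$ as $\nu\to\infty$, for each $i$
\smallskip
\item [{\rm (ii)}] each model has non-empty support, on which the maximum of $\| z\|$ is $1$
\end{itemize}
Then $(a,b)$ is exceptional.
\end{lemma}

\begin{proof} We may assume that the models are minimal. Passing to a subsequence, we may also assume that the supports consist of $l$ points $z_{\nu ,1},...,z_{\nu ,l}$, that the dimensions of the corresponding factors do not depend on $\nu$, and that $z_{\nu ,i}\to w_i$ for each $i$. By (ii), the set $I=\{ i\mid w_i\ne 0\}$ is non-empty. Write
\[
H_{\nu}=H_{\nu}'\times H_{\nu}'' \quad {\rm and}\quad \lambda_{\nu}=\lambda_{\nu}'+\lambda_{\nu}''
\]
where $H_{\nu}'$ is the product of the factors with $i\in I$. By (i), for each $c\in P$ we have $\lambda_{\nu}(c)\to\lambda_{\infty}(c)$, where $\lambda_{\infty}(c)$ is the characteristic number of $M$ given by the part of $c$ of degree $2n$.

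{\it Step 1.} We show that $\chi (H_{\nu}')=0$ and $\dim H_{\nu}''\ne (1,0)$. Choose $x\in P$ with $x(0)=0$ and $x(w_i)\ne 0$ for $i\in I$. Define:
\[
f_{\nu}(T)=\prod_{i\in I}(T-x(z_{\nu ,i}))^a \quad {\rm and}\quad g_{\nu}(T)=T\prod_{i\not\in I}(T-x(z_{\nu ,i}))^a
\]
These converge to coprime monic polynomials. So for large $\nu$ there is a unique $A_{\nu}\in\C [T]$ with $\deg A_{\nu}<\deg g_{\nu}$ and $A_{\nu}f_{\nu}\equiv 1\pmod{g_{\nu}}$, and the $A_{\nu}$ converge. Put $q_{\nu}=A_{\nu}(x)f_{\nu}(x)$. Then $\rho_{\nu}(q_{\nu})$ is the unit of $H_{\nu}''$. The $q_{\nu}$ lie in a finite-dimensional subspace of $P$, and converge to some $q$ with $q(0)=1$. Therefore:
\begin{equation}\label{limit}
\lambda_{\nu}''(c)=\lambda_{\nu}(q_{\nu}c)\to\lambda_{\infty}(qc) \quad (c\in P)
\end{equation}
Take $c=e$. By (\ref{trace}), the left side is the constant $\chi (H_{\nu}'')$, while $\lambda_{\infty}(qe)=\chi (M)=\chi (H_{\nu})$. So $\chi (H_{\nu}')=0$.

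If $\dim H_{\nu}''=(1,0)$, then there is just one $i\not\in I$, and:
\[
1=\lambda_{\nu}''(e)=e(z_{\nu ,i})\,\lambda_{\nu}''(1)
\]
This is impossible, since $e(z_{\nu ,i})\to 0$ and $\lambda_{\nu}''(1)$ is bounded by (\ref{limit}).

{\it Step 2.} We show that $\dim H_{\nu}'\ne (2,2)$. Suppose otherwise. By {\it Lem.~\ref{small}(c)}, $I$ consists of one index $i$, and $\lambda_{\nu}'$ vanishes on the square of the ideal of $z_{\nu ,i}$. Write $\bar{z}=(p_1(z),...,p_n(z))$ for $z\in Z$, noting that $\bar{w}_i\ne 0$. Then there exist $\alpha_{\nu}\in\C$ and $\xi_{\nu}\in\C^n$ such that:
\[
\lambda_{\nu}'(c)=\alpha_{\nu}\, c(\bar{z}_{\nu ,i})+\partial_{\xi_{\nu}}c\,(\bar{z}_{\nu ,i}) \quad (c\in P')
\]
Here, $c$ is viewed as a function of $p_1,...,p_n$. By minimality, $\lambda_{\nu}'\ne 0$, and by (\ref{trace}), $\lambda_{\nu}'$ vanishes on $eP'$. Since $P=P'+eP'$, the vector $(\alpha_{\nu},\xi_{\nu})$ is non-zero. Let $N_{\nu}$ be its length. We may assume that $(\alpha_{\nu},\xi_{\nu})/N_{\nu}$ converges to $(\alpha ,\xi )\ne 0$. Define meromorphic functions:
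\[
F_{\nu}(t)=N_{\nu}^{-1}(\alpha_{\nu}+\partial_{\xi_{\nu}})L(\bar{z}_{\nu ,i},t) \quad {\rm and}\quad F(t)=(\alpha +\partial_{\xi})L(\bar{w}_i,t)
\]
By (M2) and {\it Thm.~\ref{signature}}, we have $\sum_k\lambda_{\nu}(L_k)t^{2k}=\sigma t^n$, where $\sigma$ is the signature of $M$ (zero if $n$ is odd). So near $t=0$:
\begin{equation}\label{balance}
N_{\nu}F_{\nu}(t)=\sigma t^n-\sum_{k\ge 0}\lambda_{\nu}''(L_k)\, t^{2k}
\end{equation}

Fix a closed disc $D$ about $0$ whose boundary contains no zero of $W(\bar{w}_i,t)$. On $P'$, the form $\lambda_{\nu}''$ is a finite linear combination of values and partial derivatives at the points $\bar{z}_{\nu ,j}$, $j\not\in I$. These points tend to $0$, so for large $\nu$, the functions $W(\bar{z}_{\nu ,j},t)$ have no zeros in $D$. The right side of (\ref{balance}) is then holomorphic on $D$, and hence so is $F_{\nu}$.

Now $F_{\nu}\to F$ locally uniformly away from the zeros of $W(\bar{w}_i,t)$, and in particular uniformly on the boundary of $D$. By the maximum principle, $F$ is holomorphic in $D$. Since $D$ can be arbitrarily large, $F$ is entire. This contradicts {\it Thm.~\ref{poles}}.

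{\it Step 3.} By Steps 1 and 2 and {\it Lem.~\ref{small}(a)}, we have $\dim H_{\nu}'=(h,h)$ with $h\ge 4$. In particular, $b\ge 4$. If $H_{\nu}''\ne 0$, then its even part has dimension at least 2, by Step 1 and {\it Lem.~\ref{small}(b)}, and so $a\ge 6$. If $H_{\nu}''=0$, then $a=b$ by (M1), and this number is even. In either case, $(a,b)$ is exceptional.
\end{proof}

\subsection{Proof of Theorem~\ref{generators}}
Given $N\ge 1$, let $\Omega_N\subset\C^N\times Z$ be the set of points $(\phi (r_1),...,\phi (r_N),z)$, where $(H,\rho ,\phi )$ is a complex model and $z$ belongs to its support.

We first check that $\Omega_N$ is constructible. There are finitely many possibilities for $\dim H$. For each of them, a model with chosen bases is determined by finitely many coordinates: those of the unit, the product, the form $\int$, and the images of the generators of $P$. Non-degeneracy is an open condition on these coordinates. All other conditions are closed, including the existence of $\phi$, which says that every relation among the $\kappa_c$ in $R$ holds among the numbers $\int\rho (c)$. So the models form a variety, on which each $\phi (r_i)$ is a regular function. A point $z$ is in the support if and only if there exists $c\in P$ with:
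\[
\textstyle\int\rho (c)\ne 0 \quad {\rm and}\quad \rho \left( (x-x(z))^a\, c\right) =0 \quad {\rm for}\,\, x=p_1,...,p_{n-1},e
\]
Since $\rho (P)$ is spanned by the images of the monomials with all exponents less than $a$, we may restrict $c$ to a fixed finite-dimensional space. By Chevalley's theorem, $\Omega_N$ is constructible.

It follows that the Zariski closure $\bar{\Omega}_N$ is also the Euclidean closure. By rescaling, it is stable under an action of $\C^*$ with positive weights.

We claim that, for some $N$, the set $\bar{\Omega}_N$ contains no point $(0,z)$ with $z\ne 0$. Otherwise, for each $N$ it contains such a point with $\| z\| =2$. There is then a model with $|\phi (r_i)|\le 1/N$ for $i\le N$, whose support has a point of norm at least 1. Rescale it by a factor $0<\tau\le 1$ so that the largest norm on the support is 1. This does not increase $|\phi (r_i)|$. The resulting sequence of models contradicts {\it Lem.~\ref{escape}}, and the claim is proved.

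Fix such an $N$, and let $T_1,...,T_N$ be the coordinates of $\C^N$. The quotient of $\C [\bar{\Omega}_N]$ by $(T_1,...,T_N)$ is finite-dimensional. By the graded Nakayama lemma, $\C [\bar{\Omega}_N]$ is a finite $\C [T_1,...,T_N]$-module. So for each generator $x\in\{ p_1,...,p_{n-1},e\}$, there is a polynomial $f_x(T_1,...,T_N,T)$, monic in $T$, such that $f_x(T_1,...,T_N,x)$ vanishes on $\Omega_N$. Write:
\[
f_x(r_1,...,r_N,T)^a=T^{d_x}+\sum_{i<d_x}g_{x,i}T^i \quad {\rm where}\quad g_{x,i}\in\C [r_1,...,r_N]
\]
For every complex model and every $c\in P$, we have
\[
\phi \Bigl( \kappa_{x^{d_x}c}+\sum_{i<d_x}g_{x,i}\,\kappa_{x^ic}\Bigr) =\sum_z\lambda_z\bigl( f_x(\phi (r_1),...,\phi (r_N),x)^a\, c\bigr) =0
\]
since the argument of $\lambda_z$ lies in $\mathfrak{m}_z^a$ for each $z$ in the support. By {\it Thm.~\ref{detect}}, the element to which $\phi$ is applied here is nilpotent.

By induction on the degree of $c$, each $\kappa_c$ is thus congruent modulo nilpotents to a $\C [r_1,...,r_N]$-linear combination of the classes $\kappa_{c'}$, where $c'$ is a monomial in which every generator $x$ has exponent less than $d_x$. So finitely many of the $r_i$ generate $R/\sqrt{0}=\bar{R}(M)\otimes\C$. The same elements generate $\bar{R}(M)$ over $\Q$. $\Box$


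\section{Further Comments and Questions}

\subsection{Odd Dimensions}
In odd dimensions, the classes $\kappa_c$ have odd degree, so $\bar{R}(M)=\Q$. For $R^*(M)$, the results above can be completed as follows.

\begin{corollary}\label{dimensions} $R^*(M)$ is finitely generated for every $d$-manifold $M$ if and only if $d\le 3$.
\end{corollary}

\begin{proof} For $d\le 1$, there is nothing to prove. For $d=2$, either (H1) or (H2) applies, except for the torus, whose vertical Euler class is rationally zero. For $d=3$, every $\kappa_c$ vanishes by a theorem of Ebert \cite{Ebert.13}. For even $d\ge 4$, apply {\it Thm.~\ref{examples}(a)}.

Let $d=2l+1$ with $l\ge 2$. Let the circle act on $\mathbb{CP}^l$ with distinct weights $w_0,...,w_l$, chosen so that the largest of the numbers $\sum_j(w_j-w_i)^2$ occurs for just one $i$. By (\ref{localize}), we have $\kappa_{p_1^k}=C_ku^{2k-l}$, where:
\[
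C_k=\sum_i\frac{\bigl( \sum_j(w_j-w_i)^2\bigr)^k}{\prod_{j\ne i}(w_j-w_i)}
\]
So $C_k\ne 0$ for large $k$. Let $\theta ,\eta$ generate the first cohomology of the two circles in $S^1\times S^1\times\mathbb{CP}^{\infty}$, and form the $\mathbb{CP}^l$-bundle associated to the circle bundle with Euler class $u+\theta\eta$. Projecting away the first circle gives a bundle over $S^1\times\mathbb{CP}^{\infty}$ with fiber $M=S^1\times\mathbb{CP}^l$, for which:
\[
\kappa_{p_1^k}=\int_{S^1}C_k(u+\theta\eta )^{2k-l}=\pm (2k-l)\, C_k\, u^{2k-l-1}\eta
\]
Hence $R^*(M)$ is infinite-dimensional. As it is generated in odd degrees, it is not finitely generated.
\end{proof}

\subsection{Fixed Dimension}
In dimension $4k+2$, the number $a$ is always even. So {\it Thm.~\ref{examples}(b)} shows that {\it Thm.~\ref{generators}} is sharp in each dimension $4k+2\ge 6$ separately, as well as in dimension 8.

In dimension four, the type is $(b_2+2,2b_1)$. If $b_1\le 1$, then $\bar{R}(M)$ is finitely generated. If $b_1=2$, then it is finitely generated for all $M$ with a given $b_2$ if and only if $b_2\in\{ 0,1,3\}$. Our results do not settle the four-dimensional cases in which $b_1\ge 3$ and $b_2\ge 4$. In particular, is $\bar{R}(M)$ finitely generated for every 4-manifold with $\chi (M)<0$?

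\subsection{Nilpotent Classes}
A model takes values in a field, and so it gives no information about the nilradical. {\it Thm.~\ref{generators}} therefore makes no assertion about $R^*(M)$ itself, whereas the examples of {\it Thm.~\ref{examples}} apply to both rings.


\end{document}
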